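\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{bigtheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bullpar}[1]{\vspace{.5em}\noindent$\bullet$ {\bfseries #1.}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bU}{\mathbf U}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
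\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Inviscid damping for stratified flows]{A short proof of linear inviscid damping for stably stratified Boussinesq flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31, 76B70, 76E05}
\keywords{Inviscid damping, Taylor--Goldstein equation, Boussinesq equations}

\begin{abstract}
We give a short, self-contained proof of the inviscid damping estimates of Enciso and Nualart for monotone, stably stratified shear flows in the periodic channel. One bound for the passage through the critical layer covers every value of the Richardson number. The estimates for the horizontal velocity and the density are proved under the original hypotheses, with weaker norms on the data. For the vertical velocity we take the stratification in $C^3$ instead of $C^2$. An example shows that a change is unavoidable: the vertical estimates are false as originally stated, and the full set of rates fails in every class $C^{2,\alpha}$ with $\alpha<1$.
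\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to give a short proof of linear inviscid damping near monotone, stably stratified shear flows of the two-dimensional Boussinesq equations. The result is due to Enciso and Nualart \cite[Theorem 2]{EN}. Its decay rates vary with height through the local Richardson number, and the original argument treats four ranges of that number separately. We treat them together, using little beyond Gronwall's inequality, Cauchy's estimates and the argument principle.

One hypothesis has to be corrected. The stratification is of class $C^2$ in \cite{EN}. At that regularity we prove all the stated estimates for the horizontal velocity and the density, and we disprove those for the vertical velocity. We prove the latter for stratifications of class $C^3$.

\subsection{The Boussinesq equations}
Consider an equilibrium with velocity $(v(y),0)$ and density $\bar\rho(y)$ in $\T\times[0,2]$. Let $\mathfrak g>0$ be the gravity constant and put $\mathrm P=-\bar\rho'$. The linearised equations are
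\begin{equation}\label{eq:lin}
(\p_t+v\p_x)\omega=v''\p_x\psi-\mathfrak g\p_x\rho,\qquad
(\p_t+v\p_x)\rho=\mathrm P\p_x\psi,\qquad \Delta\psi=\omega,
\end{equation}
with $\psi=0$ at $y=0,2$. The velocity perturbation is $(v^x,v^y)=(-\p_y\psi,\p_x\psi)$. We write
\[
\cP=\mathfrak g\mathrm P,\qquad \cJ=\frac{\cP}{(v')^2},\qquad \gamma=\sqrt{\tfrac14-\cJ},\qquad \mu=\Re\gamma,
\]
so that $\cJ$ is the local Richardson number.

\subsection{Main results}
The hypotheses of \cite{EN} are the following.\footnote{In \cite{EN} the range is printed as $\vartheta_2<1$. In that case H1 forces $\cJ<\frac14$, against H2. The example given there uses $\vartheta_2<2$, and we follow it.}
\begin{itemize}
\item[H$\cP$] $\cP\in C^2([0,2])$ is positive on $(\vartheta_1,\vartheta_2)$ and zero elsewhere, where $0<\vartheta_1<\vartheta_2<2$.
\item[H$v$] $v\in C^4([0,2])$, $v'\ge c_0>0$, and $\operatorname{supp}v''\subset(\vartheta_1,\vartheta_2)$.
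\item[H1] $\theta:=c_0^{-1}\|v'''\|_\infty+\frac12c_0^{-2}\|\cP''\|_\infty<1$.
\item[H2] $\cJ$ is maximal at a single point $\tilde y$. We have $v''\le0\le\cJ'$ on $[0,\tilde y]$ and $\cJ'\le0\le v''$ on $[\tilde y,2]$. The value $\frac14$ is taken by $\cJ$ exactly twice.
\item[H3] The linearised Euler operator has no eigenvalues, embedded or not.
\end{itemize}
For initial data $(\omega^0,\rho^0)$ with $\rho^0=\mathrm P\varrho^0$, and for $t\ge1$, set
\[
\cS_N=\|\omega^0\|_{L^2_xH^N_y}+\|\varrho^0\|_{L^2_xH^{N+1}_y},\qquad
\ell(t,y)=1+\min\{\log t,|\gamma(y)|^{-1}\}.
\]

\begin{bigtheorem}\label{thm:main}
Assume H$\cP$, H$v$, H1 and H2. Let $\omega^0$ be supported in $\T\times[\vartheta_1,\vartheta_2]$, and let $\omega^0,\varrho^0$ have zero mean in $x$. The following bounds hold for $t\ge1$. The norms on the left are taken at fixed $(t,y)$, and $C$ depends only on the equilibrium.
\begin{itemize}
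\item \emph{Non-stratified region:} if $y\notin(\vartheta_1,\vartheta_2)$, then $\rho=0$ and
\begin{align}
\|v^x\|_{L^2_x}+\|v^y\|_{L^2_x}&\le Ct^{-1}\cS_2,\label{eq:m1}\\
\|v^x\|_{L^2_x}+\|v^y\|_{L^2_x}&\le Ct^{-2}\cS_3\qquad\text{if }\cP\in C^3.\label{eq:m2}
\end{align}
\item \emph{Stratified region:} if $y\in(\vartheta_1,\vartheta_2)$, then
\begin{align}
\|v^x\|_{L^2_x}+\|\rho\|_{L^2_x}&\le C\ell(t,y)\,t^{-\frac12+\mu(y)}\cS_2,\label{eq:m3}\\
\|v^y\|_{L^2_x}&\le Ct^{-1}\cS_2,\label{eq:m4}\\
\|v^y\|_{L^2_x}&\le C\ell(t,y)\,t^{-\frac32+\mu(y)}\cS_3\qquad\text{if }\cP\in C^3.\label{eq:m5}
\end{align}
\end{itemize}
\end{bigtheorem}

In \cite{EN} the interval $(\vartheta_1,\vartheta_2)$ is divided into three parts. The \emph{mild} region is a fixed neighbourhood of $\{\cJ=\frac14\}$, and there $\ell\le1+\log t$. The rest consists of the \emph{weak} region, where $\cJ<\frac14$, and the \emph{strong} region, where $\cJ>\frac14$ and $\mu=0$. On both, $|\gamma|$ is bounded below and $\ell\le C$. Theorem~\ref{thm:main} therefore gives all the rates of \cite[Theorem 2]{EN}. It does not need H3, and it asks for $L^2_x$ norms of the data where \cite{EN} asks for $H^{1/2}_x$.

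The only added assumption is $\cP\in C^3$ in \eqref{eq:m2} and \eqref{eq:m5}. Our second result shows why it is there.

\begin{bigtheorem}\label{thm:counter}
Let $0\le\alpha<1$ and $v(y)=y$. There are a profile $\cP\in C^{2,\alpha}$ satisfying all the hypotheses above and smooth, mean-zero data compactly supported in $\T\times(\vartheta_1,\vartheta_2)$ such that
\[
\limsup_{t\to\infty}\,t^\nu\|v^y(t,\cdot,y)\|_{L^2_x}=\infty\qquad\text{for all }y\in(0,2)\text{ and all }\nu>1+\alpha.
\]
\end{bigtheorem}

With $\alpha=0$, this contradicts each of the four estimates for $v^y$ in \cite[Theorem 2]{EN}, and shows that the exponent in \eqref{eq:m4} is optimal. Letting $\alpha\to1$, we see that \eqref{eq:m2} needs three derivatives on the H\"older scale. The argument of \cite{EN} also uses more smoothness than H$\cP$ provides: in Section~12 there, Corollary~E.2 is applied to the multipliers $\cP'$ and $\cP''$, although it is stated for multipliers in $C^2$.

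\subsection{Literature review}
The spectral theory of \eqref{eq:lin} begins with Miles \cite{Miles} and Howard \cite{Howard}. The Laplace transform and the algebraic singularity at the critical layer appear in \cite{Case,BB,BS}. Decay near the stratified Couette flow was studied on $\T\times\R$ in \cite{Hartman,YL,BCZD}, and in the channel by Coti Zelati and Nualart \cite{CZN}. The closest work is \cite{EN}, which perturbs a Green's function built from Whittaker functions and proves limiting absorption principles in spaces adapted to each regime. We use no result of that paper, and we do not address its further theorems on embedded eigenvalues, localised bounds and vorticity growth.

Several ideas below are borrowed. The good derivative, which moves the height and the spectral parameter together, comes from work on the Euler equations \cite{WZZ,BCZV} and is central in \cite{EN}. Adding $\varrho^0$ to the stream function, and using H1 and H2 as positivity conditions, are also taken from \cite{EN}; see \cite{HM} for related stability conditions. The reduction of a singular neutral mode to one Frobenius solution is Miles's argument, and the substitution in Lemma~\ref{lem:pos} is Howard's. Unstable eigenvalues are excluded by continuation in a parameter in \cite{GS,EN}; our parameter is the wave number. Complexifying a Taylor polynomial is the device behind almost analytic extensions \cite{Dynkin}.

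\subsection{Organization of the paper}
Section~\ref{sec:ideas} sets up the problem. Section~\ref{sec:layer} treats the critical layer and Section~\ref{sec:spec} bounds the Wronskian from below. Section~\ref{sec:res} estimates the resolvent, and Section~\ref{sec:damp} proves Theorem~\ref{thm:main}. Theorem~\ref{thm:counter} is proved in Section~\ref{sec:counter}, which is not needed for Theorem~\ref{thm:main}.

\section{Main ideas and setting of the proof}\label{sec:ideas}

\subsection{Fourier decomposition and rescaling}
Let $\varrho$ solve $(\p_t+v\p_x)\varrho=\p_x\psi$ on the whole channel with datum $\varrho^0$. Then $\rho=\mathrm P\varrho$, so $\rho=0$ in the non-stratified region. By Parseval's identity and complex conjugation, it suffices to estimate each Fourier mode $k\ge1$ with a constant independent of $k$.

Fix $N=2$, or $N=3$ when $\cP\in C^3$, and normalise $\|\omega_k^0\|_{H^N}+\|\varrho_k^0\|_{H^{N+1}}\le1$. For $y\in[0,2k]$ set
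\[
V(y)=kv(y/k),\quad \psi(t,y)=k\psi_k(t,y/k),\quad \omega(t,y)=k^{-1}\omega_k(t,y/k),\quad \varrho(t,y)=\varrho_k(t,y/k).
\]
From now on $\cP,\cJ,\gamma,\mu,\ell$ are also evaluated at $y/k$. The equations become
\begin{equation}\label{eq:mode}
(\p_t+iV)\omega=iV''\psi-i\cP\varrho,\qquad(\p_t+iV)\varrho=i\psi,\qquad\psi''-\psi=\omega,
\end{equation}
and $-\psi'$, $i\psi$ are the Fourier coefficients of $v^x$, $v^y$. Put $\Omega(y)=\int_0^y\omega^0$. By Sobolev's inequality on $[0,2]$,
\begin{equation}\label{eq:coef}
\|V'\|_{C^N}+\|\cP\|_{C^N}+\|\varrho^0\|_{C^N}+\|\Omega\|_{C^N}\lesssim1,\qquad |V''|+|\omega^0|\lesssim k^{-1}.
\end{equation}
Unless we say otherwise, implicit constants depend only on the equilibrium. We allow any real $k\ge1$.

\subsection{Spectral representation}
Let $\hat f(c)=i\int_0^\infty e^{ict}f(t)\dd t$ and $w=V(y)-c$. Transforming \eqref{eq:mode} gives $\hat\varrho=(\hat\psi+\varrho^0)/w$ and the Taylor--Goldstein equation
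\begin{equation}\tag{TG}\label{TG}
\hat\psi''-(1+Q)\hat\psi=F,\qquad Q=\frac{V''}{w}-\frac{\cP}{w^2},\qquad F=\frac{\omega^0}{w}-\frac{\cP\varrho^0}{w^2},
\end{equation}
with $\hat\psi(0)=\hat\psi(2k)=0$. Convergence of the transform is justified in Section~\ref{sec:damp}. Both $Q$ and $F$ vanish outside $(k\vartheta_1,k\vartheta_2)$.

Let $\phi_l,\phi_u$ be the homogeneous solutions with
\[
(\phi_l,\phi_l')(0)=(0,1),\qquad(\phi_u,\phi_u')(2k)=(0,-1).
\]
Their Wronskian is $\W(c)=\phi_l'\phi_u-\phi_l\phi_u'=\phi_l(2k)$. If $\W\ne0$, then
\begin{equation}\label{eq:green}
\hat\psi(y)=\int_0^{2k}\G(y,z)F(z)\dd z,\qquad \G(y,z)=-\frac{\phi_l(\min\{y,z\})\,\phi_u(\max\{y,z\})}{\W}.
\end{equation}

\begin{lemma}\label{lem:easy}
There is $L\ge1$, independent of $k$, with the following property. If $\Re c\notin(kv(\vartheta_1),kv(\vartheta_2))$ or $\Im c\ge L$, then $|Q|\le\theta$, $\W(c)\neq0$ and $\|\hat\psi\|_{C^1}\lesssim\|F\|_\infty$.
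\end{lemma}

\begin{proof}
If $\Re c\le kv(\vartheta_1)$, then $|w|\ge c_0(y-k\vartheta_1)$ for $y>k\vartheta_1$. Since $V''$, $\cP$ and $\cP'$ vanish at $k\vartheta_1$, Taylor's formula gives $|Q|\le\theta k^{-2}$. The case $\Re c\ge kv(\vartheta_2)$ is symmetric, and $|Q|\lesssim L^{-1}$ when $\Im c\ge L$. The maximum principle for $1-\p_y^2$ now gives $\|\hat\psi\|_\infty\le\theta\|\hat\psi\|_\infty+\|F\|_\infty$. This proves uniqueness, hence $\W\ne0$, and bounds $\hat\psi$. The equation then bounds $\hat\psi''$, and so $\hat\psi'$.
\end{proof}

It remains to study $\Re c\in k\cK$, where
\[
\cK=[v(\vartheta_1)-d,\,v(\vartheta_2)+d],\qquad d=\tfrac14\min\{1,\,v(\vartheta_1)-v(0),\,v(2)-v(\vartheta_2)\}.
\]
Within a bounded distance of $k\cK$ we have $|w|\lesssim k$, so \eqref{eq:coef} gives
\begin{equation}\label{eq:QF}
|Q|+|F|\lesssim|w|^{-2}.
\end{equation}

\subsection{A first-order system}
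Use $u=V(y)$ as the independent variable, so that $w=u-c$. Put $b=1/V'$ and $U=(\hat\psi,\ w\hat\psi'-V'\hat\psi-\Omega)^\top$. A direct computation turns \eqref{TG} into
\begin{equation}\label{eq:sys}
w\p_uU=A(U+D)+w^2BU,
\end{equation}
where
\[
A=\begin{pmatrix}1&b\\-b\cP&0\end{pmatrix},\qquad B=\begin{pmatrix}0&0\\b&0\end{pmatrix},\qquad D=\begin{pmatrix}\varrho^0\\ \Omega-V'\varrho^0\end{pmatrix}.
\]
These coefficients are bounded in $C^N$ as functions of $u$. The homogeneous equation corresponds to $\Omega=\varrho^0=0$. To absorb the source, let $\bU=(U,1)^\top$. Then
\begin{equation}\label{eq:big}
w\p_u\bU=(\bA+w^2\bB)\bU,\qquad \bA=\begin{pmatrix}A&AD\\0&0\end{pmatrix},\quad\bB=\begin{pmatrix}B&0\\0&0\end{pmatrix}.
\end{equation}

Since $\operatorname{tr}A=1$ and $\det A=\cJ$, we have $(A-\frac12)^2=\gamma^2$. Hence
\begin{equation}\label{eq:pow}
z^A=z^{1/2}\Big(\cosh(\gamma\log z)+\frac{\sinh(\gamma\log z)}{\gamma}\big(A-\tfrac12\big)\Big),
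\end{equation}
which is entire in $\cJ$. For $0<|z|\le1$ and $|\arg z|\le\pi$ it follows that
\begin{equation}\label{eq:powbd}
|z^{\pm A}|\lesssim|z|^{\pm\frac12-\mu}\big(1+\min\{|\log|z||,|\gamma|^{-1}\}\big).
\end{equation}
Recall that $0\le\mu\le\frac12$. Using $|\gamma|^{-1}$ when $\mu\ge\frac14$, and the logarithm otherwise, we get $|z^A|+|z||z^{-A}|\lesssim1$. The matrix $\bA$ is conjugate to $A\oplus0$ through $\left(\begin{smallmatrix}\mathrm{Id}&D\\0&1\end{smallmatrix}\right)$, so
\begin{equation}\label{eq:powbig}
|z^{\bA}|+|z|\,|z^{-\bA}|\lesssim1.
\end{equation}

\subsection{Sketch of the argument}
To estimate the solution at time $t$, we invert the Laplace transform on the line $\Im c=\ep:=1/t$. This costs a factor $e$, and each derivative in $c$ gains a factor $t^{-1}$. We write
\[
\p_c=Z-\p_u,\qquad Z=\p_u+\p_c,\qquad Zw=0.
\]
The key observation is that a crude bound on the good derivatives is enough, namely $|Z^jU|\lesssim t^{j/N}$ for $j\le N$. This follows by Cauchy's estimates from a bound without derivatives that is stable under complex perturbations. Only the term $\p_u^NU$ has to be estimated sharply, and it is read off from \eqref{eq:sys} and \eqref{eq:powbd}.

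\section{The Taylor--Goldstein equation at the critical layer}\label{sec:layer}

In this section $a\in k\cK$ and $0<\ep\le1$. Estimates are made at $c=a+i\ep$, and $a$ is kept fixed when we differentiate in $c$. Let $I=[y_-,y_+]=V^{-1}([a-d,a+d])$. By the choice of $d$, this interval lies inside the channel.

\subsection{Crossing the critical layer}

\begin{lemma}\label{lem:cross}
Let $K,\delta>0$, and write $w=\xi-i\ep$ for $|\xi|\le d$. Let $A_0$ be a matrix, $H$ an affine matrix function on $\mathbb C$, and $R$ a continuous matrix function on $[-d,d]$. Suppose that $|A_0|\le K$, that $|r^{A_0}|+r|r^{-A_0}|\le K$ for $0<r\le1$, and that
\[
|H(z)|\le K(|z|+\ep^\delta),\qquad|R(\xi)|\le K(|w|^2+\ep^\delta|w|+\ep).
\]
Then every solution of $w\p_\xi S=(A_0+H(w)+R(\xi))S$ satisfies $|S(\xi)|\le C(K,\delta,d)|S(-d)|$ on $[-d,d]$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the holomorphic solution of $z\Phi'=(A_0+H(z))\Phi$, $\Phi(2)=\mathrm{Id}$, on the half-annulus $\{\ep\le|z|\le2,\ \Im z\le0\}$. Both $\Phi$ and $\Phi^{-1}$ are bounded on the arc $|z|=2$. Along a ray $z=z_0e^{-\tau}$ with $|z_0|=2$,
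\[
\p_\tau\Phi=-(A_0+H)\Phi,\qquad\p_\tau\Phi^{-1}=\Phi^{-1}(A_0+H),\qquad\int_0^{\log(2/\ep)}|H|\dd\tau\le C.
\]
Since $|e^{-\tau A_0}|\le K$ and $|e^{\tau A_0}|\le Ke^\tau$, Duhamel's formula and Gronwall's inequality give $|\Phi|\le C$ and $|\Phi^{-1}|\le C|z|^{-1}$.

Now $Y=\Phi(w)^{-1}S$ solves $\p_\xi Y=w^{-1}\Phi^{-1}R\Phi Y$. The coefficient is at most $C|R||w|^{-2}$, and
\[
\int_{-d}^d\frac{|R|}{|w|^2}\dd\xi\le C\big(1+\ep^\delta\log(2/\ep)\big)\le C.
\]
A second use of Gronwall's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{prop:T}
Let $T(u,c)$ be the fundamental matrix of \eqref{eq:big} with $T(a-d,c)=\mathrm{Id}$. For $|u-a|\le d$ and $i+j\le N$,
\begin{equation}\label{eq:T}
|\p_u^iZ^jT|\lesssim|w|^{-i}\ep^{-j/N}.
\end{equation}
\end{proposition}

\begin{proof}
For small real $s$, define $S(\xi,s)$ by
\begin{equation}\label{eq:S}
T(a+\xi+s,c+s)=S(\xi,s)\,T(a-d+s,c+s).
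\end{equation}
The $j$-th derivative in $s$ of the left side at $s=0$ is $Z^jT(a+\xi,c)$. The last factor involves only points with $|w|\ge d/2$, so its first $N$ derivatives in $s$ are bounded. With $w=\xi-i\ep$, the matrix $S$ solves
\[
w\p_\xi S=\big(\bA(a+\xi+s)+w^2\bB(a+\xi+s)\big)S,\qquad S(-d,s)=\mathrm{Id}.
\]

Replace $\bA$ and $\bB$ here by their Taylor polynomials of degree $N$ in $s$. This does not change $\p_s^jS(\xi,0)$ for $j\le N$, because the variational equations stay the same. The new solution is entire in $s$. For complex $|s|\le\ep^{1/N}$, write the new coefficient as $A_0+H+R$ with
\[
A_0=\bA(a),\qquad H(z)=(z+i\ep)\bA'(a)+\sum_{j=1}^{N-1}\frac{s^j}{j!}\bA^{(j)}(a).
\]
The remainder $R$ has three kinds of terms. The Taylor remainder of $\bA(a+\xi)$ and the terms containing $\bB$ are $O(|w|^2)$. The differences $s^j(\bA^{(j)}(a+\xi)-\bA^{(j)}(a))$, for $1\le j<N$, are $O(\ep^{1/N}|w|)$. The last term, a multiple of $s^N\bA^{(N)}(a+\xi)$, is $O(\ep)$.

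By \eqref{eq:powbig}, Lemma~\ref{lem:cross} applies with $\delta=1/N$. So the new solution is bounded on the disc $|s|\le\ep^{1/N}$, and Cauchy's estimates give $|\p_s^jS(\xi,0)|\lesssim\ep^{-j/N}$. This proves \eqref{eq:T} for $i=0$. The rest follows by induction on $i$ from $\p_uT=(w^{-1}\bA+w\bB)T$ and $Zw=0$.
\end{proof}

\subsection{Homogeneous solutions}
For a holomorphic function of $c$, write
\[
f=O_N(M)\quad\text{if}\quad|\p_c^jf(a+i\ep)|\lesssim M\ep^{-j/N}\ \text{ for }0\le j\le N.
\]
By Leibniz's rule these bounds multiply. If $f=O_N(M)$ and $|f|\gtrsim M$, then $1/f=O_N(1/M)$. Since $\p_c=Z-\p_u$, Proposition~\ref{prop:T} gives $T(a+d,c)=O_N(1)$.

\begin{corollary}\label{cor:hom}
For $y\notin(y_-,y_+)$,
\[
(\phi_l,\phi_l')(y)=O_N(e^y),\qquad(\phi_u,\phi_u')(y)=O_N(e^{2k-y}),\qquad F(y)=O_N(|V(y)-a|^{-2}).
\]
In particular $\W=O_N(e^{2k})$. Moreover $\int_I\phi_lF=O_N(e^{y_-})$ and $\int_I\phi_uF=O_N(e^{2k-y_+})$.
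\end{corollary}

\begin{proof}
Outside $I$, the coefficients of \eqref{TG} are holomorphic in the disc $|c-a-i\ep|\le d/2$. By \eqref{eq:QF} they are $O(|V(y)-a|^{-2})$ there. Cauchy's estimates give the bound for $F$.

A homogeneous solution satisfies $|(\phi,\phi')'|\le(1+|Q|)|(\phi,\phi')|$. So the matrix carrying $(\phi,\phi')$ between two points $y,z$ on the same side of $I$ is bounded by $Ce^{|y-z|}$ on the disc. It is therefore $O_N(e^{|y-z|})$. At $y_\pm$, the change from $(\phi,\phi')$ to $U$ and its inverse are $O_N(1)$. The matrix carrying $(\phi,\phi')$ across $I$ is thus $O_N(1)$. So is its inverse, as the determinant is one. Multiplying these matrices gives the bounds for $\phi_l$ and $\phi_u$.

Finally, let $\psi_*$ solve the differential equation in \eqref{TG} with $U(a-d)=0$. It is given by the third column of $T$, so $(\psi_*,\psi_*')(y_\pm)=O_N(1)$. The last claim follows from Green's identity $\int_I\phi F=[\phi\psi_*'-\phi'\psi_*]_{y_-}^{y_+}$.
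\end{proof}

We also need boundary values on the real axis, but only for fixed $k$ and away from $\cJ=0$. Powers of $w$ are defined with $-\pi\le\arg w\le0$.

\begin{lemma}\label{lem:limit}
Fix $k$, and let $a$ range over $(kv(\vartheta_1),kv(\vartheta_2))$. For $\phi=\phi_l$ or $\phi_u$, put
\[
U=(\phi,\ w\phi'-V'\phi)^\top,\qquad Y=w^{-A(a)}U.
\]
Then $Y$ extends continuously, as a function of $(u,a,\ep)$, to $\ep=0$, and it never vanishes. At $\ep=0$, the function $\phi$ solves the homogeneous equation with $c=a$ on each side of $u=a$.
\end{lemma}

\begin{proof}
By \eqref{eq:sys},
\begin{equation}\label{eq:Y}
\p_uY=w^{-A(a)}\Big(\frac{A(u)-A(a)}{w}+wB\Big)w^{A(a)}Y.
\end{equation}
The bracket is bounded and $\mu<\frac12$ at $u=a$. By \eqref{eq:powbd}, the coefficient is $O(|u-a|^{-p})$ for some $p<1$, uniformly in $\ep\in[0,1]$ and locally uniformly in $a$. By dominated convergence it depends continuously on $(a,\ep)$ in $L^1$. The claims follow, since the value of $Y$ at the wall is continuous and non-zero.
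\end{proof}

\section{Spectrum of the linearised operator}\label{sec:spec}

\begin{proposition}\label{prop:W}
We have $\W(c)\ne0$ for $\Im c>0$. Moreover $|\W(a+i\ep)|\gtrsim e^{2k}$ for $a\in k\cK$ and $0<\ep\le1$.
\end{proposition}

We first exclude zeros on the real axis, and then deform $k$ to infinity.

\subsection{Absence of singular neutral modes}
In this subsection $c=a\in(kv(\vartheta_1),kv(\vartheta_2))$ and $y_c=V^{-1}(a)$.

\begin{lemma}\label{lem:pos}
Let $\sigma\in\R$, and suppose that
\[
M_\sigma:=1+(1-\sigma)\frac{V''}{w}+\frac{\sigma(1-\sigma)(V')^2-\cP}{w^2}\ge0
\]
between one wall and $y_c$. Let $\phi\in\{\phi_l,\phi_u\}$ be the solution vanishing at that wall, and put $\chi=|w|^{-\sigma}\phi$. Then $\chi$ and $|w|^{2\sigma}|\chi'|$ are positive and non-decreasing as one moves from the wall towards $y_c$.
\end{lemma}

\begin{proof}
The homogeneous equation reads $(|w|^{2\sigma}\chi')'=|w|^{2\sigma}M_\sigma\chi$. At the wall, $\chi$ vanishes and has a positive inward derivative. Both quantities therefore grow for as long as $\chi\ge0$, which is up to $y_c$.
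\end{proof}

\begin{lemma}\label{lem:miles}
We have $\W(a+i0)\ne0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:limit} to $\phi=\phi_l$ at $\ep=0$. Write $A_0=A(a)$, $Y_0=Y(a)\neq0$ and $\gamma=\gamma(y_c)$. To the left of $y_c$ the vector $e^{-i\pi A_0}Y=|w|^{-A_0}U$ is real, so $X=e^{-i\pi A_0}Y_0$ is real.

Suppose that $\W(a+i0)=0$. To the right of $y_c$, the solution $\phi$ is then a non-zero multiple of the real solution $\phi_u$. Hence $Y_0$ is a complex multiple of a real vector, that is, its real and imaginary parts are linearly dependent. By \eqref{eq:pow},
\[
Y_0=e^{i\pi A_0}X=i\cos(\pi\gamma)X-\frac{\sin(\pi\gamma)}{\gamma}\big(A_0-\tfrac12\big)X.
\]
Both scalar factors are real and non-zero, because $\gamma^2<\frac14$. So $X$ is an eigenvector of $A_0$ with a real eigenvalue $\sigma$, and so is $Y_0$. We have $\sigma(1-\sigma)=\cJ(y_c)>0$, whence $0<\sigma<1$.

The row vector $(1-\sigma,b(a))$ is the first row of $A_0-\sigma$, so it annihilates $Y_0$. It is also a left eigenvector of $A_0$ with eigenvalue $1-\sigma$. Applying it to $Y$ gives
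\[
w^{\sigma-1}(1-\sigma,b(a))\,U\to0\qquad\text{as }y\to y_c.
\]
Since $U$ is bounded, replacing $b(a)$ by $b(u)$ changes this by $O(|w|^\sigma)$. As $(1-\sigma,b(u))U=b(w\phi'-\sigma V'\phi)$, we conclude that $|w|^{2\sigma}\chi'\to0$ from both sides, where $\chi=|w|^{-\sigma}\phi$.

On the other hand, H2 gives $V''/w\ge0$ and $\cJ\le\cJ(y_c)$ on $[0,y_c)$ if $y_c\le k\tilde y$, and on $(y_c,2k]$ otherwise. On that side $M_\sigma\ge1$, and Lemma~\ref{lem:pos} gives a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:W}}
For $h=1/k\in(0,1]$, $r\in\cK$ and $0<\ep\le L$, put
\[
E(h,r,\ep)=2e^{-2k}\W(kr+i\ep),\qquad E(0,r,\ep)=1.
\]
We claim that $E$ extends continuously to $[0,1]\times\cK\times[0,L]$.

\bullpar{Continuity for $\ep>0$} Only $h=0$ needs an argument. We have $E=m(2k)$, where $m=2e^{-y}\phi_l$ solves
\begin{equation}\label{eq:volt}
m(y)=1-e^{-2y}+\frac12\int_0^y\big(1-e^{-2(y-z)}\big)Q(z)m(z)\dd z.
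\end{equation}
Let $(h,r,\ep)\to(0,r_0,\ep_0)$ with $\ep_0>0$, and move the origin to $V^{-1}(kr)$. The walls recede to $\pm\infty$. The potential $Q$ tends pointwise to $-J_0(y-\zeta)^{-2}$, for some $J_0\ge0$ and $\Im\zeta>0$. By \eqref{eq:QF} it is dominated by a multiple of $(1+y^2)^{-1}$. The $n$-th term of the Neumann series of \eqref{eq:volt} is at most $\|Q\|_{L^1}^n/n!$. By dominated convergence, $E$ tends to $m_\zeta(+\infty)$, where
\[
m_\zeta(y)=1-\frac{J_0}2\int_{-\infty}^y\big(1-e^{-2(y-z)}\big)\frac{m_\zeta(z)}{(z-\zeta)^2}\dd z.
\]
The number $m_\zeta(+\infty)$ is holomorphic in $\zeta$ on the upper half-plane and unchanged by real translations of $\zeta$. It is therefore constant. Letting $\Im\zeta\to\infty$ shows that it equals $1$.

\bullpar{Continuity at $\ep=0$} Corollary~\ref{cor:hom} with $N=2$ gives $|\p_\ep E|\lesssim\ep^{-1/2}$. So $E$ converges as $\ep\to0$, uniformly in $(h,r)$. This proves the claim.

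\bullpar{End of proof} For every $h$, the function $E(h,\cdot,\cdot)$ has no zero on the boundary of the rectangle $\cK\times[0,L]$. For $h>0$, Lemma~\ref{lem:miles} covers the points with $\ep=0$ and $r\in(v(\vartheta_1),v(\vartheta_2))$. Lemma~\ref{lem:easy} covers all the others; at $\ep=0$ we pass to the limit in \eqref{eq:volt}, which is allowed since $|Q|\le\theta$.

The winding number along the boundary is thus independent of $h$, and it is zero at $h=0$. For $h>0$, the argument principle shows that $E$ has no zero in the rectangle. By compactness, $|E|\gtrsim1$. The remaining values of $c$ are covered by Lemma~\ref{lem:easy}. \qed

\section{Regularity of the resolvent}\label{sec:res}

Let $t\ge1$, $\ep=1/t$ and $c=a+i\ep$. We estimate the solution of \eqref{TG} according to the position of $a$.

\begin{lemma}\label{lem:far}
For every $y$,
\[
\int_{a\notin k\cK}\big(|\p_c^N\hat\psi|+|\p_c^N\hat\psi'|\big)\dd a\lesssim1.
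\]
The same bound holds for $\p_c^N\hat\varrho$ if $y\in(k\vartheta_1,k\vartheta_2)$.
\end{lemma}

\begin{proof}
Let $r\ge d$ be the distance from $a$ to $[kv(\vartheta_1),kv(\vartheta_2)]$. On the disc of radius $r/2$ about $c$ we have $\|F\|_\infty\lesssim r^{-1}$. By Lemma~\ref{lem:easy}, the functions in question are holomorphic and $O(r^{-1})$ on this disc. Their $N$-th derivatives are $O(r^{-N-1})$, which is integrable.
\end{proof}

\begin{lemma}\label{lem:outer}
If $a\in k\cK$ and $|V(y)-a|\ge d$, then $\hat\psi$, $\hat\psi'$ and $\p_c\hat\varrho$ satisfy
\[
(\hat\psi,\hat\psi')(y)=O_N(|V(y)-a|^{-2}),\qquad|\p_c^N\hat\varrho(y)|\lesssim t\,|V(y)-a|^{-2}.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:W} and Corollary~\ref{cor:hom}, $1/\W=O_N(e^{-2k})$. Split the integral \eqref{eq:green}, and its derivative in $y$, into the parts over $I$ and over its complement. By Corollary~\ref{cor:hom}, both functions are $O_N(M)$ with
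\[
M=e^{-\operatorname{dist}(y,I)}+\int_{[0,2k]\setminus I}\frac{e^{-|y-z|}}{|V(z)-a|^2}\dd z\lesssim|V(y)-a|^{-2}.
\]
The last bound follows from $\hat\varrho=(\hat\psi+\varrho^0)/w$.
\end{proof}

Near the critical layer we use $\cU=U+D$, from which the unknowns are recovered by
\begin{equation}\label{eq:recover}
\hat\psi=\cU_1-\varrho^0,\qquad\hat\varrho=\frac{\cU_1}{w},\qquad\hat\psi'=\frac{V'\cU_1+\cU_2}{w}.
\end{equation}

\begin{proposition}\label{prop:inner}
If $a\in k\cK$ and $|V(y)-a|\le d$, then for $0\le n\le N$,
\begin{equation}\label{eq:inner}
|\p_c^n\cU|\lesssim\ell(t,y)\,|w|^{\frac12-\mu(y)-n}+\sum_{j=1}^nt^{j/N}|w|^{j-n}.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:outer} gives $\bU(a-d,c)=O_N(1)$. Since $\bU=T\,\bU(a-d,c)$, Proposition~\ref{prop:T} yields
\begin{equation}\label{eq:crude}
|\p_u^iZ^jU|+|\p_u^iZ^j\cU|\lesssim|w|^{-i}t^{j/N},\qquad|u-a|\le d,\quad i+j\le N.
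\end{equation}
We now improve the case $j=0$. By \eqref{eq:sys} and \eqref{eq:crude},
\begin{equation}\label{eq:cU}
\p_u\cU=w^{-1}A\,\cU+G,\qquad G=\p_uD+wBU,\qquad|\p_u^iG|\lesssim|w|^{-i}\quad(i<N).
\end{equation}

Let $u=V(y)$, and let $u_*$ be an endpoint of $[a-d,a+d]$ nearest to $u$. For $u'$ between $u$ and $u_*$, put $w'=u'-c$. Then $|w|\le|w'|$ and $|u'-u|\le|w'|$. We may therefore freeze $A$ at the point of observation:
\[
\p_{u'}\cU(u')=\frac{A(u)}{w'}\,\cU(u')+O(1).
\]
Duhamel's formula and \eqref{eq:powbd}, with $\ep/2\le|w/w'|\le1$, give
\[
|\cU(u)|\lesssim\ell\,|w|^{\frac12-\mu}\Big(1+\int_{a-d}^{a+d}|w'|^{-\frac12+\mu}\dd u'\Big)\lesssim\ell\,|w|^{\frac12-\mu},
\]
where $\ell=\ell(t,y)$ and $\mu=\mu(y)$. Differentiating \eqref{eq:cU}, we get by induction $|\p_u^i\cU|\lesssim\ell|w|^{\frac12-\mu-i}$ for $i\le N$. To conclude, expand $\p_c^n=(Z-\p_u)^n$. Use this bound for the term without $Z$, and \eqref{eq:crude} for the others.
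\end{proof}

\section{Inviscid damping estimates}\label{sec:damp}

System \eqref{eq:mode} has the form $\p_t(\omega,\varrho)+iL_k(\omega,\varrho)=0$, with $L_k$ bounded on $C([0,2k])^2$. By \eqref{eq:green} and Proposition~\ref{prop:W}, $L_k-c$ is invertible for $\Im c>0$. Since $L_k$ is bounded, $\|e^{-itL_k}\|$ then grows more slowly than any exponential as $t\to+\infty$. So the Laplace transforms converge for $\Im c>0$ and solve \eqref{TG}. Fourier inversion on the line $\Im c=1/t$ gives, for $f=\psi$, $\psi'$ or $\varrho$,
\begin{equation}\label{eq:inv}
|f(t,y)|\le\frac{e}{2\pi t^N}\int_\R|\p_c^N\hat f(y,a+i/t)|\dd a.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We bound the right side of \eqref{eq:inv}.

\bullpar{Stratified region} Let $y\in(k\vartheta_1,k\vartheta_2)$. By Lemmas~\ref{lem:far} and~\ref{lem:outer}, the set $|V(y)-a|\ge d$ contributes $O(t)$ to the integral. On the remaining interval we have $a\in k\cK$, and we use \eqref{eq:recover} and \eqref{eq:inner}. Over that interval, $\int|w|^{-1}\dd a\lesssim1+\log t$, and $\int|w|^{-p}\dd a\lesssim t^{p-1}$ for $\frac32\le p\le3$.

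With $N=2$ we obtain
\begin{align*}
\int_\R\big(|\p_c^2\hat\psi'|+|\p_c^2\hat\varrho|\big)\dd a&\lesssim t+\int\big(\ell|w|^{-\frac52-\mu}+t^{\frac12}|w|^{-2}+t|w|^{-1}\big)\dd a\lesssim\ell\,t^{\frac32+\mu},\\
\int_\R|\p_c^2\hat\psi|\dd a&\lesssim t+\int\big(\ell|w|^{-\frac32-\mu}+t^{\frac12}|w|^{-1}+t\big)\dd a\lesssim t.
\end{align*}
In the second line we used $\ell\,t^{-\frac12+\mu}\lesssim1$. With $N=3$ we obtain
\[
\int_\R|\p_c^3\hat\psi|\dd a\lesssim t+\int\big(\ell|w|^{-\frac52-\mu}+t^{\frac13}|w|^{-2}+t^{\frac23}|w|^{-1}+t\big)\dd a\lesssim\ell\,t^{\frac32+\mu}.
\]
Dividing by $t^N$ gives \eqref{eq:m3}, \eqref{eq:m4} and \eqref{eq:m5} for each mode.

\bullpar{Non-stratified region} By symmetry, let $y\le y_2:=k\vartheta_1$. On $[0,y_2]$ we have $Q=F=0$, so $\hat\psi=\beta(c)\sinh y$ for some function $\beta$. Define $y_1$ by $V(y_1)=V(y_2)-2d$. Then $y_1\gtrsim1$ and $y_2-y_1\lesssim1$, so $e^y\lesssim\sinh y_j$ for $j=1,2$. For each $a\in k\cK$, at least one $y_j$ satisfies $|V(y_j)-a|\ge d$. Lemma~\ref{lem:outer} at that point gives
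\[
|\p_c^N\hat\psi(y)|+|\p_c^N\hat\psi'(y)|\lesssim|\p_c^N\hat\psi(y_j)|\lesssim t\,(1+|V(y_2)-a|)^{-2}.
\]
With Lemma~\ref{lem:far} and \eqref{eq:inv}, we get $|\psi|+|\psi'|\lesssim t^{1-N}$. This is \eqref{eq:m1} for $N=2$ and \eqref{eq:m2} for $N=3$.

All constants are independent of $k$, so Parseval's identity completes the proof.
\end{proof}

\section{Failure of the vertical rates for rough stratifications}\label{sec:counter}

The example is suggested by an echo mechanism. A ripple of frequency $\lambda$ in $\cP$ creates vorticity that the shear unmixes at time $\lambda$, producing a burst of velocity across the channel. We superpose a lacunary sequence of ripples and detect the bursts in $\p_c^2\hat\psi$.

\subsection{The profile and the data}
Let $v(y)=y$, $\vartheta_1=1-\pi/3.2$, $\vartheta_2=1+\pi/3.2$ and $\lambda_n=n!$. Set $\cP=\cP_0e^{\kappa f}$, where
\[
\cP_0(y)=0.255\cos^3\big(1.6(y-1)\big)\mathbf 1_{[\vartheta_1,\vartheta_2]}(y),\qquad f(y)=\sum_{n\ge1}n^{-2}\lambda_n^{-2-\alpha}\cos(\lambda_ny).
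\]
Then $\cP\in C^{2,\alpha}$. We have $\|\cP_0''\|_\infty=3\cdot0.255\cdot1.6^2<2$ and $\cP_0(1)>\frac14$. Also $(\log\cP_0)''\le-7$ on $(\vartheta_1,\vartheta_2)$. For small $\kappa>0$, it follows that $\|\cP''\|_\infty<2$, that $\max\cP>\frac14$, and that $\log\cP$ is strictly concave on $(\vartheta_1,\vartheta_2)$. So H$\cP$, H$v$, H1 and H2 hold. H3 holds because the Euler operator acts on the $k$-th mode as multiplication by $iky$.

Take $\varrho^0=0$ and initial vorticity $2\omega^0(y)\cos x$, where $\omega^0\in C_c^\infty(\frac12,\frac32)$ is non-negative and not identically zero. Then $k=1$, $u=y$, and $\|v^y\|_{L^2_x}$ is a constant multiple of $|\psi|$.

\subsection{Proof of Theorem~\ref{thm:counter}}
Fix $y\in(0,2)$. We may assume that $1+\alpha<\nu<2$. Since $\gamma\to\frac12$ at $\vartheta_1$, we can choose $a_0\in(\vartheta_1,\vartheta_1+\frac1{16})$, different from $y$, and a number $p$ such that
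\[
2\gamma(a_0)-\alpha>p>2-\nu.
\]
Let $a$ range over a small neighbourhood of $a_0$ on which $\gamma:=\gamma(a)$ satisfies $2\gamma-\alpha>p$. Decrease $d$ so that $I=[a-d,a+d]$ stays in a compact subset of $(\vartheta_1,\frac12)\setminus\{y\}$. The preceding sections remain valid, and constants may now depend on these choices. Fix $0<\delta<p/2$. As before $c=a+i\ep$, and in integrals $w=z-c$.

\bullpar{Step 1: the leading part of $\p_c^2\hat\psi$} On $I$ we have $F=0$ and $D=0$. Let $\tau(c;q)$ be the matrix carrying $U$ across $I$ when $\cP$ is replaced there by $q$. By \eqref{eq:S}, $\tau(c+s;\cP)$ equals $\tau(c;\cP(\cdot+s))$ multiplied on each side by a matrix that is the identity at $s=0$ and has two bounded derivatives in $s$. At $s=0$,
\begin{align*}
\p_s\tau(c;\cP(\cdot+s))&=\p_s\tau(c;\cP+s\cP'),\\
\p_s^2\tau(c;\cP(\cdot+s))&=\p_s^2\tau(c;\cP+s\cP')+\p_s\tau(c;\cP+s\cP'').
\end{align*}
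As in Proposition~\ref{prop:T}, Lemma~\ref{lem:cross} bounds $\tau(c;\cP+s\cP')$ for complex $|s|\le\ep^\delta$. By Cauchy's estimates,
\[
\p_c\tau=O(\ep^{-\delta}),\qquad\p_c^2\tau=\p_s\tau(c;\cP+s\cP'')|_{s=0}+O(\ep^{-2\delta}).
\]

By \eqref{eq:green}, $\hat\psi(y)$ is a polynomial in the entries of $\tau$ divided by $\W$, which is affine in them. The coefficients are holomorphic and bounded on a disc of radius $d/2$ about $c$, and they do not depend on the profile in $I$. Also $|\W|\gtrsim1$. By the chain rule, $\p_c^2\hat\psi(y)$ equals, up to $O(\ep^{-2\delta})$, the first variation of $\hat\psi(y)$ when $\cP$ moves in the direction $\mathbf 1_I\cP''$. Computing this variation from \eqref{TG} gives
\begin{equation}\label{eq:lead}
\p_c^2\hat\psi(y)=-\int_I\G(y,z)\hat\psi(z)\frac{\cP''(z)}{w^2}\dd z+O(\ep^{-2\delta}).
\end{equation}

\bullpar{Step 2: the singular coefficient} Let $\phi=\phi_l$ or $\phi_u$, and let $Y$ be as in Lemma~\ref{lem:limit}. Let $\Pi$ be the eigenprojection of $A(a)$ for the eigenvalue $\frac12-\gamma$. Then
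\[
U=w^{\frac12-\gamma}\Pi Y+w^{\frac12+\gamma}(\mathrm{Id}-\Pi)Y=O(|w|^{\frac12-\gamma}),
\]
so \eqref{eq:Y} gives $\p_u\Pi Y=O(1)$. Consequently
\[
\phi(z)=\beta_\phi(c)\,w^{\frac12-\gamma}+O(|w|^{\frac12+\gamma})\quad\text{on }I,
\]
where $\beta_\phi$, the first component of $\Pi Y(a)$, is continuous up to $\ep=0$.

Since $\|\cP''\|_\infty<2$ and $a-\vartheta_1<\frac1{16}$, we have $\cP(z)\le(z-\vartheta_1)^2\le\frac14+(z-a)^2$ on $[\vartheta_1,2]$. Thus $M_{1/2}\ge0$ on both sides of $a$. By Lemma~\ref{lem:pos}, at $\ep=0$ we have $\phi_l>0$ on $(0,a)$ and $\phi_u>0$ on $(a,2)$, and $|w|^{-1/2}\phi$ does not tend to zero at $a$. In particular $\beta_\phi(a)\ne0$.

On $I$ we have $\hat\psi=-\W^{-1}\phi_l\int_0^2\phi_uF$. At $\ep=0$ the integral is positive, and $\W\neq0$. The factor of $\G(y,z)$ evaluated at $y$ is also positive there. Therefore
\[
-\G(y,z)\hat\psi(z)=\beta(c)\,w^{1-2\gamma}+O(|w|)\quad\text{on }I,
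\]
with $\beta$ continuous up to $\ep=0$ and $\beta(a_0)\neq0$. The error contributes $O(\log(2/\ep))$ to \eqref{eq:lead}.

\bullpar{Step 3: the lacunary series} On $I$, the function $\cP''-\kappa\cP f''$ is $C^1$. It contributes $O(1)$ to $\int_I\cP''w^{-1-2\gamma}\dd z$, because $\int_Iw^{-1-2\gamma}\dd z$ and $\int_I|w|^{-2\gamma}\dd z$ are bounded. Replacing $\cP(z)$ by $\cP(a)$, and then $I$ by $\R$, also costs $O(1)$. Hence
\[
\p_c^2\hat\psi(y)=\kappa\cP(a)\beta(c)\int_\R f''(z)\,w^{-1-2\gamma}\dd z+O(\ep^{-2\delta}).
\]
Fourier inversion in $(iw)^{-1-2\gamma}=\Gamma(1+2\gamma)^{-1}\int_0^\infty\lambda^{2\gamma}e^{-i\lambda w}\dd\lambda$ gives
\[
\int_\R f''(z)\,w^{-1-2\gamma}\dd z=-\frac{\pi e^{i\pi(\frac12+\gamma)}}{\Gamma(1+2\gamma)}\sum_{n\ge1}n^{-2}\lambda_n^{2\gamma-\alpha}e^{i\lambda_nc}.
\]
Take $\ep=1/\lambda_m$. Since $\lambda_{n+1}/\lambda_n\to\infty$ and $|e^{i\lambda_nc}|=e^{-\lambda_n/\lambda_m}$, the terms with $n\ne m$ sum to $o(m^{-2}\lambda_m^{2\gamma-\alpha})$. So does the error, because $2\delta<p$. Uniformly for $a$ near $a_0$, we conclude that
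\[
\p_c^2\hat\psi(y,a+i/\lambda_m)=m^{-2}\lambda_m^{2\gamma(a)-\alpha}e^{i\lambda_ma}\big(\tilde\beta(a)+o(1)\big),
\]
where $\tilde\beta$ is continuous and $\tilde\beta(a_0)\ne0$.

\bullpar{End of proof} Let $\eta\ge0$ be a non-zero smooth function supported so close to $a_0$ that $\Re(\tilde\beta/\tilde\beta(a_0))\ge\frac12$ on its support. For large $m$,
\[
\Theta_m:=\Big|\int\eta(a)e^{-i\lambda_ma}\,\p_c^2\hat\psi(y,a+i/\lambda_m)\dd a\Big|\gtrsim m^{-2}\lambda_m^p.
\]
Suppose that $|\psi(t,y)|\lesssim(1+t)^{-\nu}$. The definition of $\hat\psi$ and the rapid decay of the Fourier transform of $\eta$ give
\[
\Theta_m\lesssim\int_0^\infty\frac{t^2|\psi(t,y)|}{(1+|t-\lambda_m|)^4}\dd t\lesssim\lambda_m^{2-\nu}.
\]
Since $p>2-\nu$, the two bounds are incompatible as $m\to\infty$. \qed

\begin{thebibliography}{99}

\bibitem{BCZV} J.~Bedrossian, M.~Coti Zelati and V.~Vicol, \emph{Vortex axisymmetrization, inviscid damping, and vorticity depletion in the linearized 2D Euler equations}, Ann. PDE \textbf{5} (2019).

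\bibitem{BCZD} R.~Bianchini, M.~Coti Zelati and M.~Dolce, \emph{Linear inviscid damping for shear flows near Couette in the 2D stably stratified regime}, Indiana Univ. Math. J. \textbf{71} (2022).

\bibitem{BB} J.~R. Booker and F.~P. Bretherton, \emph{The critical layer for internal gravity waves in a shear flow}, J. Fluid Mech. \textbf{27} (1967).

\bibitem{BS} S.~N. Brown and K.~Stewartson, \emph{On the algebraic decay of disturbances in a stratified linear shear flow}, J. Fluid Mech. \textbf{100} (1980).

\bibitem{Case} K.~M. Case, \emph{Stability of an idealized atmosphere. I. Discussion of results}, Phys. Fluids \textbf{3} (1960).

\bibitem{CZN} M.~Coti Zelati and M.~Nualart, \emph{Limiting absorption principles and linear inviscid damping in the Euler--Boussinesq system in the periodic channel}, arXiv:2309.08445.

\bibitem{Dynkin} E.~M. Dyn'kin, \emph{The pseudoanalytic extension}, J. Anal. Math. \textbf{60} (1993).

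\bibitem{EN} A.~Enciso and M.~Nualart, \emph{Linear inviscid damping for stably stratified Boussinesq flows}, arXiv:2510.27278.

\bibitem{GS} T.~Gallay and D.~Smets, \emph{Spectral stability of inviscid columnar vortices}, arXiv:1805.05064.

\bibitem{Hartman} R.~J. Hartman, \emph{Wave propagation in a stratified shear flow}, J. Fluid Mech. \textbf{71} (1975).

\bibitem{HM} M.~Hirota and P.~J. Morrison, \emph{Stability boundaries and sufficient stability conditions for stably stratified, monotonic shear flows}, Phys. Lett. A \textbf{380} (2016), 1856--1860.

\bibitem{Howard} L.~N. Howard, \emph{Note on a paper of John W. Miles}, J. Fluid Mech. \textbf{10} (1961).

\bibitem{Miles} J.~W. Miles, \emph{On the stability of heterogeneous shear flows}, J. Fluid Mech. \textbf{10} (1961).

\bibitem{WZZ} D.~Wei, Z.~Zhang and W.~Zhao, \emph{Linear inviscid damping for a class of monotone shear flow in Sobolev spaces}, Comm. Pure Appl. Math. \textbf{71} (2018).

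\bibitem{YL} J.~Yang and Z.~Lin, \emph{Linear inviscid damping for Couette flow in stratified fluid}, arXiv:1610.08924.

\end{thebibliography}

\end{document}
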